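\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,bm}

\begin{document}

\title{Shear Viscosity of Hot $\phi^4$ Theory Beyond Next-to-Leading Order in Real Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The shear viscosity of hot massless $\lambda\phi^4$ theory is known through relative order $\lambda^{1/2}$. We derive a one-dimensional integral equation which determines it up to relative corrections of order $\lambda^2$, times logarithms. The real-time Bethe-Salpeter equation still decouples when the rungs of order $\lambda^3$ are added, and the remaining interactions of the soft modes are absorbed in one mass parameter, fixed by dimensional reduction. We give the terms of relative order $\lambda\ln\lambda$ and $\lambda$ as explicit integrals. We also show that the leading-order solution behaves at soft momenta as $p^\alpha$ with $\alpha\approx1.607$, rather than as $p^2$, so that purely soft collisions enter at the anomalous order $\lambda^\alpha$.
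\end{abstract}

\maketitle

Even in the simplest relativistic field theory, only two terms of the weak-coupling expansion of the shear viscosity are known. Jeon \cite{Jeon} obtained the leading term in hot $\phi^4$ theory by summing ladder diagrams. Wang and Heinz \cite{WH} recovered his integral equation in real time by showing that the Bethe-Salpeter (BS) equation decouples in the $r/a$ basis (see also \cite{CHK}). Moore \cite{Moore1} recognized that the thermal mass gives a correction of order $\sqrt\lambda$ and found
\begin{equation}
\label{NLO}
\eta=\frac{T^3}{\lambda^2}\,(3033.54+1548.3\,g+\dots),\quad g\equiv\sqrt{\frac{\lambda}{24}} .
\end{equation}
To our knowledge this is still the most accurate result. The $O(N)$ model has been treated at large $N$ \cite{AMR}, formal higher-order equations have been derived from the 4PI effective action \cite{CK}, and the collision term of order $\lambda^3$ is known \cite{IKV,HR}. These works do not supply the next terms of (\ref{NLO}), in which loop corrections compete with Bose-enhanced soft contributions.

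In this paper we include all contributions below relative order $\lambda^2\sim g^4$. The result is the variational problem (\ref{main}), and Eq.~(\ref{NNLO}) is its expansion through order $g^2$. As in \cite{Jeon,WH,Moore1}, the size of omitted diagrams is established by power counting.

We first fix the real-time notation. We set $T=1$ except in final results, and write $\int_P=\int d^4P/(2\pi)^4$. The spectral density is $\rho=i(\Delta_{ra}-\Delta_{ar})$. In any homogeneous state we can define $f(P)$ by $i\Delta_{rr}=(1+2f)\rho$, so that the Wightman functions are
\begin{equation}
\label{wight}
\Delta^<(P)=f\rho,\qquad \Delta^>(P)=(1+f)\rho=\Delta^<(-P).
\end{equation}
In equilibrium the fluctuation-dissipation theorem gives $f=n(p^0)=1/(e^{p^0}-1)$. We shall use
\begin{equation}
\label{w}
w=\sqrt{n(1+n)}=\frac{1}{2\sinh(|p^0|/2)},\quad n\rho=w|\rho|\,e^{-p^0/2}.
\end{equation}

The Lagrangian, including a slowly varying traceless source $h_{lm}(t)$, is
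\begin{equation}
{\cal L}=\tfrac12(\partial_\mu\phi)^2-\frac{\lambda}{4!}\phi^4+\tfrac12h_{lm}\,\partial_l\phi\,\partial_m\phi ,
\end{equation}
with $\lambda$ the $\overline{\rm MS}$ coupling at a scale $\mu\sim T$. The traceless stress is $\langle\pi_{lm}\rangle=\int_PI_{lm}f\rho$, where $I_{lm}=p_lp_m-\frac13\delta_{lm}\bm p^2$. The Kubo formula states that its part linear in $\dot h$ equals $-\eta\,\dot h_{lm}$.

The BS equation for this response is the Dyson equation linearized in $h$. Its rungs are $\delta\Sigma/\delta\Delta$, where $\Sigma[\Delta]$ is the skeleton self-energy \cite{AMR}. To first order in time derivatives it has the Kadanoff-Baym form \cite{KB,IKV}
\begin{equation}
\label{KB}
\bigl(2p^0\partial_t-\dot h_{lm}I_{lm}\partial_{p^0}\bigr)\Delta^<=\Sigma^<\Delta^>-\Sigma^>\Delta^< .
\end{equation}
On the left we have dropped Poisson brackets containing the momentum-dependent part of $\Sigma$, which is $O(\lambda^2)$.

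Through three vertices the skeleton expansion reads, in Euclidean position space,
\begin{equation}
\Sigma=\frac\lambda2\Delta(0)\,\delta(x)-\frac{\lambda^2}{6}\Delta B+\frac{\lambda^3}{4}\Delta\,(B*B),
\end{equation}
where $B=\Delta^2$ is the bubble and $*$ denotes convolution. The second term generates the rung of Ref.~\cite{WH}. From now on $B(K)$ is the retarded bubble. On the closed time path $(B*B)^\gtrless=2B^\gtrless\,{\rm Re}\,B$, and hence
\begin{equation}
\Sigma^\gtrless(P)=\frac{\lambda^2}{6}\int_K\Delta^\gtrless(P{-}K)B^\gtrless(K)\bigl[1-3\lambda\,{\rm Re}\,B(K)\bigr].
\end{equation}
We set $P=P_1$, take all momenta incoming, and symmetrize in the three internal lines. By (\ref{wight}), the right side of (\ref{KB}) becomes
\begin{equation}
\label{coll}
\frac16\int_{P_2P_3P_4}\!V\prod_{i=1}^4\rho_i\,\Bigl[\prod_{i=1}^4(1+f_i)-\prod_{i=1}^4f_i\Bigr],
\end{equation}
where
\begin{equation}
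\label{V}
V=(2\pi)^4\delta^4\Bigl(\sum_iP_i\Bigr)\lambda^2\Bigl[1-\lambda\sum_{c=2}^4{\rm Re}\,B(P_1{+}P_c)\Bigr].
\end{equation}
On shell this is the one-loop collision term of \cite{HR}. We need it off shell as well.

The decoupling can be read off from (\ref{coll}). The square bracket vanishes for $f=n$, whatever $\rho$ and $B$ are. Their variations therefore drop out at linear order, and only the variation of $f$ remains. Write
\begin{equation}
f=n-\tfrac12w^2\,\dot h_{lm}\chi_{lm}(P),\qquad \chi(-P)=-\chi(P).
\end{equation}
Then $(1+f)/f=\exp(p^0+\frac12\dot h_{lm}\chi_{lm})$, and the left side of (\ref{KB}) is $\dot h_{lm}I_{lm}w^2\rho$. With (\ref{w}) we obtain the closed equation
\begin{equation}
\label{BS}
w_1^2\rho_1I_{lm}(\bm p_1)=\frac1{12}\int_{P_2P_3P_4}\!V\prod_iw_i|\rho_i|\,\sum_j\chi_{lm}(P_j).
\end{equation}
The change of $\rho$ affects the stress only at relative order $\lambda^2$, because the tadpole does not respond to a spin-2 perturbation. Thus $\eta=\frac1{10}\int_Pw^2\rho\,I_{lm}\chi_{lm}$. Since (\ref{BS}) is symmetric, it can be put in the variational form of \cite{AMY}:
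\begin{align}
\label{var}
10\,\eta=\max_\chi\Bigl\{&\,2\int_Pw^2\rho\,I_{lm}\chi_{lm}\nonumber\\
&-\frac1{48}\int_{P_1\dots P_4}\!V\prod_iw_i|\rho_i|\,\Bigl[\sum_j\chi_{lm}(P_j)\Bigr]^2\Bigr\}.
\end{align}

We now determine the accuracy of (\ref{var}) and the precision to which $\rho$ is needed. By stationarity, a small omitted term changes $\eta$ by its value on the solution. We quote sizes relative to the leading term and ignore logarithms. Lines can be hard ($P\sim1$, generic angles), soft ($P\sim g$), or collinear (energy $\sim1$, relative angles $g^{1/2}$). A collinear line has virtuality $g$, which is what a hard particle acquires by absorbing a soft momentum.

The two-vertex term of (\ref{var}) has four regions \cite{Moore1}:

(i) With no soft line it is of order 1.

(ii) With one soft line the other three are collinear. The size is that of $\int_{\rm soft}w|\rho|\sim g$.

(iii) Two soft lines give $g^2$, and the mass-shell condition of the hard pair gives $1/g$. The hard $\chi$'s nearly cancel, so $(\sum\chi)^2\sim g^2$. The size is $g^3$.

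(iv) With four soft lines, phase space and Bose factors compensate. If $\chi\sim p^\alpha$ the size is $g^{2\alpha}$. We show below that $3/2<\alpha<2$.

To count additional vertices, note that collinear fields scale as $g^{1/2}$, and soft fields as $\phi_r\sim g^{1/2}$, $\phi_a\sim g^{3/2}$. A hard vertex costs $\lambda$. A collinear vertex, with or without soft legs, is integrated over a space-time volume $g^{-2}$ and costs $\lambda g^2g^{-2}=\lambda$. A purely soft vertex has volume $g^{-4}$ and at least one $a$ leg, so it costs $\lambda g^3g^{-4}\sim g$.

The omitted terms come from two-particle irreducible vacuum diagrams with at least four vertices. Those without a purely soft vertex are $O(\lambda^2)$. Those with only soft vertices are $O(g^{2\alpha+2})$. In all others the soft vertices are attached to the rest by at least four lines, by irreducibility, and each remaining vertex has at most two soft legs, by momentum conservation. If two such vertices remain, the diagram corrects region (iii) by $g^2$. If three remain, it cannot belong to region (i), which needs two vertices without soft legs. It is then at most a correction $\lambda g$ to region (ii). If four or more remain, it is at most $\lambda^2g$. Every omitted diagram is therefore $O(\lambda^2)$.

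Next consider $\rho$. Apart from the tadpole, the self-energy is $O(\lambda^2)$. On a hard line this is a correction $\lambda^2$. On a collinear line it is a correction $\lambda^2/g$ to a region of size $g$. The same compensation occurs for narrower angles, down to virtuality $g^2$. All these lines may thus be treated as free, with the tadpole mass
\begin{equation}
\label{tad}
\tfrac12\lambda\langle\phi^2\rangle=g^2-3g^3/\pi+O(g^4).
\end{equation}
On a soft line the same self-energy is a relative correction $g^2$, which includes a width and off-shell spectral weight. It is negligible in regions (iii) and (iv). (Off shell a soft $\chi$ is at most $O(g)$, because hard processes supply a fraction $g$ of the soft collision rate. Its contribution is then $g^2\chi^2\lesssim g^4$.) In region (ii), however, the correction enters at order $g^3$ and must be kept.

It can be obtained from a static calculation, in the spirit of Caron-Huot's treatment of soft corrections in gauge theories \cite{CH}. In region (ii) a hard particle $K$ absorbs the soft momentum $P$ and splits collinearly. Two-body phase space is independent of the invariant mass $2K{\cdot}P\gg g^2$ and is flat in the energy fraction. To leading order in $g$, the hard factor therefore depends on $P$ only through $\theta(K{\cdot}P)$. Since $w|\rho|$ is even in $P$, the step function can be replaced by $\frac12$. The soft line then enters only through
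\begin{equation}
\int_{\rm soft}w|\rho|\simeq\int_{\rm soft}\frac{\rho(P)}{p^0}=\int\frac{d^3p}{(2\pi)^3}\,\Delta_3(\bm p),
\end{equation}
where $\Delta_3$ is the static propagator and the last step is its spectral representation. The shape of $\rho$ is irrelevant. We may use a free line whose mass $M$ reproduces this integral:
\begin{equation}
\label{match}
-\frac{M}{4\pi}\equiv\int\frac{d^3p}{(2\pi)^3}\Bigl[\Delta_3(\bm p)-\frac1{\bm p^2}\Bigr]=2\frac{\partial f_3}{\partial m_3^2}.
\end{equation}
Here $f_3$ and $m_3$ are the free energy density and the mass parameter of the dimensionally reduced theory. Braaten and Nieto \cite{BN} give
\begin{align}
f_3&=-\frac{m_3^3}{12\pi}\Bigl[1-\frac32\epsilon-\Bigl(4\ln\frac{\Lambda}{4m_3}+\frac92\Bigr)\epsilon^2\Bigr],\\
m_3^2&=g^2\Bigl[1+\frac{\lambda}{16\pi^2}\Bigl(4\ln\frac{\Lambda}{4\pi}-3\ln\frac{\mu}{4\pi}+2+\xi\Bigr)\Bigr],\nonumber
\end{align}
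with $\epsilon=\lambda/(16\pi m_3)$ and $\xi=2\zeta'(-1)/\zeta(-1)-\gamma_E$. The factorization scale $\Lambda$ cancels in (\ref{match}), which yields
\begin{equation}
\label{M}
M=g-\frac{3g^2}{2\pi}+\frac{3g^3}{4\pi^2}\Bigl[4\ln\frac g\pi-3\ln\frac{\mu}{4\pi}+\frac32+\xi\Bigr].
\end{equation}
Its square agrees with (\ref{tad}). We can therefore put $|\rho|=2\pi\delta(P^2-M^2)$ on all lines, including those of the bubble. At energy $\omega$ and momentum $q$, with $t=\omega^2-q^2$ and $k=\sqrt{E^2-M^2}$, the bubble is
\begin{align}
\label{B}
{\rm Re}\,B={}&-\frac1{16\pi^2}\int_0^1du\,\ln\frac{|M^2-u(1-u)t|}{\mu^2}\\
&+\frac1{8\pi^2q}\int_M^\infty\! dE\,n(E)\ln\left|\frac{(t-2kq)^2-4E^2\omega^2}{(t+2kq)^2-4E^2\omega^2}\right| .\nonumber
\end{align}

The angular integrals in (\ref{var}) can now be reduced for arbitrary $M$. Put $\chi_{lm}={\rm sgn}(p^0)\,b(E)\,I_{lm}$ with $E=|p^0|$. Two frequencies are positive and two negative, which gives a factor 6. We label them so that $E_1+E_2=E_3+E_4$, with signs $\sigma_i=(+,+,-,-)$. We also take $E_1$ to be the smallest energy, which gives a factor 4 and makes $E_2$ the largest.

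Pair particle 1 with any $c\in\{2,3,4\}$, call the other two $i,j$, and let $q=|\bm p_1+\bm p_c|$. The spatial integrals over the mass-shell and momentum delta functions equal $\pi^3\int dq$, times an average over the azimuth between the two pairs. For every $c$,
\begin{equation}
k_1+k_c\le k_i+k_j .
\end{equation}
For $c=2$ this holds because $k(E)$ is concave, and for $c=3,4$ because it is increasing. The three inequalities imply $[k_c-k_1,k_c+k_1]\subset[\,|k_i-k_j|,k_i+k_j]$. So in every channel $q$ is uniformly distributed on $[k_c-k_1,k_c+k_1]$. The length $2k_1$ is the familiar minimum-momentum kernel of isotropic kinetic equations \cite{ST}.

Let $x_i=k_i^2$, and let $\bar\imath$ be the partner of $i$ in channel $c$. The azimuthal average of $(\sum\chi)^2$ is $A_c(q)=\sum_{ij}\sigma_i\sigma_jb_ib_jt_{ij}$. By the addition theorem for the Legendre polynomial $P_2$,
\begin{align}
\label{t}
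t_{ii}&=\tfrac23x_i^2,\qquad t_{i\bar\imath}=\tfrac14(q^2-x_i-x_{\bar\imath})^2-\tfrac13x_ix_{\bar\imath},\nonumber\\
t_{ij}&=\tfrac23\tau_i\tau_j\quad(j\ne i,\bar\imath),\\
\tau_i&=\frac{3(q^2+x_i-x_{\bar\imath})^2}{8q^2}-\frac{x_i}2 .\nonumber
\end{align}
The full average $A=\sum_{ij}\sigma_i\sigma_jb_ib_jT_{ij}$ does not depend on the channel. We evaluate each $T_{ij}$ in the channel that pairs $i$ with $j$, using $\langle q^2\rangle=x_c+\frac13x_1$ and $\langle q^4\rangle=x_c^2+2x_cx_1+\frac15x_1^2$. This gives $T_{ii}=\frac23x_i^2$ and, for $\{i,j,c\}=\{2,3,4\}$,
\begin{align}
\label{T}
T_{1c}={}&\tfrac2{15}x_1^2,\nonumber\\
T_{ij}={}&\tfrac14(x_i+x_j-x_c)^2-\tfrac13x_ix_j\\
&+\tfrac16x_1(3x_c-x_i-x_j)+\tfrac1{20}x_1^2 .\nonumber
\end{align}
With $\int d\Gamma=\int_M^\infty dE_1\int_{E_1}^\infty dE_3\int_{E_1}^\infty dE_4\,w_1w_2w_3w_4$ and $\omega_c=E_1+\sigma_cE_c$, define
\begin{align}
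\label{SQ}
S[b]&=\int_M^\infty dE\,k^5w^2b,\qquad Q[b]=\frac12\int d\Gamma\,k_1A,\\
Q_B[b]&=\frac14\int d\Gamma\sum_{c=2}^4\int_{k_c-k_1}^{k_c+k_1}\!dq\,A_c(q)\,{\rm Re}\,B(\omega_c,q).\nonumber
\end{align}
The two terms of (\ref{var}) are $2S/(3\pi^2)$ and $-\lambda^2(Q-\lambda Q_B)/(128\pi^5)$. Rescaling $b$ by $128\pi^3/(3\lambda^2)$ gives our main result,
\begin{equation}
\label{main}
\eta=\frac{64\pi T^3}{45\lambda^2}\Bigl\{\max_b\bigl(2S-Q+\lambda Q_B\bigr)+O(\lambda^2)\Bigr\},
\end{equation}
with $M$ from (\ref{M}) and the error understood up to logarithms. The condition for the maximum is a single linear integral equation for $b(E)$.

It remains to find the exponent $\alpha$ used above. Let $S_0$ and $Q_0$ be the functionals at $M=0$, let $b_0$ maximize $2S_0-Q_0$, and put $y=E^2b_0$. We undo the ordering of the energies and hold two of them, $E$ and $E'$, fixed. Write $\omega_\pm=|E\pm E'|$, $x=q^2$, $C(x)=\cosh(\sqrt x/2)$ and $D_\pm(q)=|C(x)-C(\omega_\pm^2)|$. The energy integral over the weights of the other pair is $2W_+$ if $E$ and $E'$ are on the same side of the reaction, and $W_-$ otherwise, where
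\begin{equation}
W_+=\int_0^q\frac{dq'}{4D_+(q')},\qquad W_-=\int_q^\infty\frac{dq'}{4D_-(q')} .
\end{equation}
There are four ordered pairs of the first kind and eight of the second. The leading-order equation is therefore
\begin{align}
\label{LO}
&\nu(E)y(E)-\int_0^\infty\! dE'\,w(E'){\cal K}(E,E')y(E')=3E^3w(E),\\
&\nu=\int_0^\infty\! dE'\,w(E')\int_{\omega_-}^{\omega_+}\!dq\,W_+,\nonumber\\
&{\cal K}=\int_{\omega_-}^{\omega_+}\!dq\,P_2\Bigl(\frac{q^2-E^2-E'^2}{2EE'}\Bigr)(W_--W_+).\nonumber
\end{align}

Although $P_2$ changes sign, ${\cal K}$ is positive. Rodrigues' formula and two integrations by parts give, with a factor ${\cal N}>0$,
\begin{equation}
{\cal K}={\cal N}\int_{\omega_-^2}^{\omega_+^2}\!dx\,(x-\omega_-^2)^2(\omega_+^2-x)^2\,\partial_x^2\,\frac{W_--W_+}{q}.
\end{equation}
With primes on $W$ denoting $q$ derivatives, $4q^3\partial_x^2(W/q)=W''+3(W-qW')/q^2$. The last term is positive for $W_-$, which is positive and decreasing. It is negative for $W_+$, which is convex and vanishes at $q=0$. Moreover $W_\pm''=qC'(x)/(2D_\pm^2)$, and $C'(x)=\frac18\prod_{j\ge1}[1+x/(2\pi j)^2]$ is increasing and log-concave. These two properties give, respectively,
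\begin{align}
D_-^2&\le(x-\omega_-^2)^2\,C'(x)\,C'(\omega_+^2),\nonumber\\
D_+^2&\ge(\omega_+^2-x)^2\,C'(x)\,C'(\omega_+^2).
\end{align}
It follows that
\begin{equation}
{\cal K}\ge\frac{{\cal N}}{8C'(\omega_+^2)}\int_{\omega_-^2}^{\omega_+^2}\!dx\,\frac{(\omega_+^2-x)^2-(x-\omega_-^2)^2}{x}>0,
\end{equation}
since the numerator is odd about the midpoint and $1/x$ decreases. Replacing $y$ by $|y|$ can thus only increase $2S_0-Q_0$, and the solution of (\ref{LO}) is positive.

For $E,E'\ll1$ we have $W_\pm\to\omega_\pm^{-1}\ln|(q+\omega_\pm)/(q-\omega_\pm)|$, and ${\cal K}$ depends only on the ratio $z<1$ of the two energies. In units of the larger energy, $\int_0^{1\pm z}dq\,P_2=(1\pm z^5)/(5z^2)$. One integration by parts then gives
\begin{align}
\label{Kcl}
{\cal K}(z)&=-\frac65-\frac{2}{5z^2}\sum_\pm\frac{1\pm z^5}{1\pm z}\ln(1\pm z)-\frac45\,\frac{z^4\ln z}{1-z^2}\nonumber\\
&=\frac45\Bigl[\sum_{j\ge1}h_jz^{2j}-\frac{z^4\ln z}{1-z^2}\Bigr],
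\end{align}
where $h_1=25/12$ and $h_j=\sum_{r=-2}^2(2j+r)^{-1}$ for $j\ge2$. In the same limit
\begin{equation}
\nu\to4\int_0^1\frac{dz}{z}\Bigl[\ln(1+z)-\frac{z\ln z}{1+z}\Bigr]=\frac{2\pi^2}3 .
\end{equation}
Such scale-invariant operators are diagonalized by the Mellin transform, as is done for nonrelativistic Bose gases in \cite{EV}. For $|{\rm Re}\,s|<2$ the soft operator multiplies $y=E^s$ by
\begin{align}
\label{Phi}
\Phi(s)={}&\frac{2\pi^2}3-\int_0^1\frac{dz}z\,(z^s+z^{-s})\,{\cal K}(z)\\
={}&\frac{2\pi^2}3-\frac{16}5\sum_{j\ge1}\frac{j\,h_j}{4j^2-s^2}-\frac15\sum_\pm\psi'\Bigl(2\pm\frac s2\Bigr),\nonumber
\end{align}
where $\psi$ is the digamma function. On $0\le s<2$ this function decreases monotonically to $-\infty$. Summing the series, with $4jh_j=10+5/j^2+\dots$ in the tail, gives $\Phi(1.60)=0.081$ and $\Phi(1.61)=-0.028$. There is thus exactly one zero in this range,
\begin{equation}
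\label{alpha}
\Phi(\alpha)=0,\qquad\alpha\approx1.607 .
\end{equation}

This zero is present in the actual solution. Let $\tilde y(s)=\int_0^1dE\,E^{-s-1}y$ have abscissa of convergence $s_0$. Finiteness of $Q_0[b_0]$ requires $s_0\ge0$. Since $y>0$ and ${\cal K}\simeq\frac53z^2$ at small $z$, Eq.~(\ref{LO}) implies for small $E$
\begin{equation}
b_0(E)\ge c+c'\int_{2E}^{E_*}\frac{dE'}{E'}\,b_0(E')
\end{equation}
with positive constants $c,c',E_*$. On iteration the right side grows as a negative power of $E$, so $s_0<2$. The source and the hard $E'$ contribute $O(E^2)$ to (\ref{LO}), and corrections to the soft kernel carry an extra power of energy. Hence $\Phi\tilde y$ continues analytically to ${\rm Re}\,s<\min(2,s_0+1)$. But the Mellin transform of a positive function is singular at $s=s_0$ (Landau's theorem). Therefore $\Phi(s_0)=0$, that is, $s_0=\alpha$. Because ${\cal K}>0$, there is no other zero with ${\rm Re}\,s=\alpha$, and
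\begin{equation}
\label{soft}
y(E)\simeq\kappa E^\alpha\quad(E\to0),\qquad\kappa>0 .
\end{equation}
References \cite{Moore1,Moore2} take $y\propto E^2$, which led to the estimate $\lambda^2$ for region (iv). By (\ref{soft}) its size is $\lambda^\alpha$. The two coefficients in (\ref{NLO}) are not affected.

We can now expand (\ref{main}). The $T_{ij}$ are polynomials in $x_i=E_i^2-M^2$, so $A=A^{(0)}-M^2A^{(1)}+O(M^4)$. Applying $\sum_i\partial/\partial x_i$ to (\ref{T}) gives $\frac4{15}x_1$ for every off-diagonal element, whence
\begin{equation}
A^{(1)}=\tfrac43\sum_iE_i^2b_i^2+\tfrac4{15}E_1^2\sum_{i\ne j}\sigma_i\sigma_jb_ib_j .
\end{equation}
Define
\begin{equation}
\{F,H\}(E_1)=\frac{w_1}2\int_{E_1}^\infty\! dE_3\,dE_4\,w_2w_3w_4\,\{A^{(0)},A^{(1)}\},
\end{equation}
so that $Q=\int_M^\infty dE\,\sqrt{E^2-M^2}\,(F-M^2H+\dots)$.

At $x_1=0$ we have $T_{ij}=\frac23x_ix_j+\frac14[(x_i+x_j-x_c)^2-4x_ix_j]$. The square bracket is symmetric in $i,j,c$, and for $M=0$ it equals $-8E_1E_2E_3E_4$ to first order in $E_1$. Expanding also $E_2=E_3+E_4-E_1$ in the other factors, we find $F=F_{-1}/E+F_0+O(E\ln E)$ with
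\begin{align}
\label{F}
F_{-1}={}&\frac13\int_0^\infty\! dE_3\,dE_4\,w_2w_3w_4\,Y^2,\\
F_0={}&\int_0^\infty\! dE_3\,dE_4\,w_3w_4\Bigl[-\frac13\frac{\partial(w_2Y^2)}{\partial E_2}\nonumber\\
&+2w_2E_2E_3E_4\,(b_2b_3+b_2b_4-b_3b_4)\Bigr].\nonumber
\end{align}
Here $Y=E_2^2b_2-E_3^2b_3-E_4^2b_4$, and $E_2=E_3+E_4$ after differentiation. The remainder comes from region (iii). Region (iv) contributes only $O(E^{2\alpha-2})$ to $F$.

Let $\tilde F=F-F_{-1}/E-F_0\,\theta(1-E)$. The two subtracted terms are integrated exactly, and in the term with $\tilde F$ the square root can be expanded. This gives
\begin{align}
\label{Qexp}
Q={}&Q_0-\frac\pi2F_{-1}M-M^2\Bigl\{\frac{F_0}2\Bigl(\ln\frac2M+\frac12\Bigr)\nonumber\\
&+\int_0^\infty\! dE\,\Bigl(\frac{\tilde F}{2E}+EH\Bigr)\Bigr\}+\dots
\end{align}
Similarly $S=S_0-\frac52M^2\int dE\,E^3w^2b+\dots$.

In $Q_B$ we may set $M=0$. The thermal part of (\ref{B}) is then $\sum_\pm L(\frac{q\pm\omega}2)/(8\pi^2q)$, where $L(a)=\int_0^\infty dk\,n(k)\ln|\frac{k+a}{k-a}|$ is odd and $L(0^+)=\pi^2/2$. Binet's formula gives $L'(a)=\ln\frac{a}{2\pi}-{\rm Re}\,\psi(1+\frac{ia}{2\pi})$ for $a>0$. Integrating this and adding the vacuum part, we obtain
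\begin{align}
\label{B0}
16\pi^2\,{\rm Re}\,B={}&2\ln\frac\mu{4\pi}+\frac\omega q\ln\Bigl|\frac{q+\omega}{q-\omega}\Bigr|+\frac{2\pi^2}q\,\theta(q-|\omega|)\nonumber\\
&-\frac{4\pi}q\sum_\pm{\rm Im}\ln\Gamma\Bigl(1+i\,\frac{q\pm\omega}{4\pi}\Bigr).
\end{align}

The term linear in $M$ in (\ref{Qexp}) shifts the maximum to $b_0+M\hat b$. In terms of the associated bilinear forms,
\begin{equation}
\label{bhat}
Q_0(\hat b,b)=\tfrac\pi2F_{-1}(b_0,b)\quad\text{for all }b .
\end{equation}
This is Eq.~(\ref{LO}) with a new source, which scales as $E^{\alpha-1}$ at small $E$. Since $\Phi(\alpha-1)>0$, also $E^2\hat b=O(E^{\alpha-1})$. The shift raises the maximum by the finite amount $M^2Q_0[\hat b]$. Inserting (\ref{M}) and $\lambda=24g^2$, we arrive at
\begin{align}
\label{NNLO}
\eta=\frac{64\pi T^3}{45\lambda^2}\Bigl\{&S_0+\frac\pi2F_{-1}\,g\nonumber\\
&+\Bigl(\frac{F_0}2\ln\frac2g+c_2\Bigr)g^2+O(g^3)\Bigr\},
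\end{align}
again up to logarithms in the error, where
\begin{align}
\label{c2}
c_2={}&\tfrac14F_0-\tfrac34F_{-1}+Q_0[\hat b]+24\,Q_B\nonumber\\
&+\int_0^\infty\! dE\,\Bigl(\frac{\tilde F}{2E}+EH-5E^3w^2b_0\Bigr).
\end{align}
Functionals without an argument are evaluated on $b_0$ at $M=0$.

By scaling, the purely soft part of the coefficient of $M^n$ behaves as $\int dE\,E^{2\alpha-n-1}$. It converges for $n\le3$ because $\alpha>3/2$, which justifies the expansion and its error term. For $n\ge4$ it is cut off at $E\sim M$, and all these terms are of the same order $M^{2\alpha}\sim\lambda^\alpha$. The unexpanded form (\ref{main}) sums them.

The result can be checked in several ways. By (\ref{B0}) and $Q_0[b_0]=S_0$, the term $\lambda Q_B$ contains $6\lambda S_0\ln\mu/(16\pi^2)$. This cancels the running of $1/\lambda^2$ implied by $d\lambda/d\ln\mu=3\lambda^2/(16\pi^2)$.

The kernel and its normalization can be tested with a constant trial function. For $b=1$ and $M=0$ put $E_1=u$, $E_3=u+v$, $E_4=u+v'$. Then (\ref{T}) gives
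\begin{align}
A={}&\tfrac83v^2v'^2+4uvv'(v+v')+\tfrac83u^2(v^2+4vv'+v'^2)\nonumber\\
&+\tfrac{16}3u^3(v+v')+\tfrac{32}{15}u^4 .
\end{align}
Expanding the weights gives $\prod_iw_i=\sum_{1\le j\le l}\sum_{r,r'=j}^le^{-Nu-rv-r'v'}$ with $N=j+l$. In terms of $Z_n=\sum_{r=j}^lr^{-n}$,
\begin{align}
Q_0[1]=\sum_{1\le j\le l}\Bigl[&\frac{16Z_3^2}{3N^2}+\frac{16Z_2Z_3}{N^3}+\frac{32(Z_1Z_3+Z_2^2)}{N^4}\nonumber\\
&+\frac{128Z_1Z_2}{N^5}+\frac{128Z_1^2}{N^6}\Bigr]\approx22.83 ,
\end{align}
while $S_0[1]=120\,\zeta(5)$. The first terms of the two series, $40/3$ and $120$, give $\eta=1536\pi T^3/\lambda^2$. This is the result for Boltzmann statistics, for which a constant $b$ is exact \cite{DMT}. The full series give the variational lower bound $\eta\gtrsim3030\,T^3/\lambda^2$, which lies $0.1\%$ below (\ref{NLO}).

Likewise $w_2w_3w_4=\sum_{r,r'}\min(r,r')\,e^{-rE_3-r'E_4}$ gives $F_{-1}[1]=\frac{16}3[\pi^2\zeta(3)-10\zeta(5)]$. The coefficient of $g$ is then about $1660$. It differs from (\ref{NLO}) by $7\%$, which is the change that Moore reports between one and many basis functions. The same expansion gives $F_0[1]=-\frac83\sum_{r<r'}(r'-r)/(r^2r'^3)\approx-1.55$, so the logarithm in (\ref{NNLO}) does not cancel identically. This number is not a reliable estimate of $F_0[b_0]$, which is sensitive to the soft behavior (\ref{soft}).

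In summary, the real-time BS equation for the shear viscosity of hot $\phi^4$ theory stays decoupled when the next order of rungs is included. With the mass (\ref{M}) it reduces to the one-dimensional problem (\ref{main}), whose relative error is $O(\lambda^2)$ up to logarithms, compared with $O(\lambda)$ for (\ref{NLO}). The first new terms are given by (\ref{NNLO}) and (\ref{c2}), and they remove the renormalization-scale ambiguity of the leading term. Their numerical values require solving (\ref{LO}) and (\ref{bhat}), which we have not done. The soft exponent (\ref{alpha}) places purely soft collisions at order $\lambda^{1.607}$, between $\lambda^{3/2}$ and $\lambda^2$. That contribution is contained in (\ref{main}), but we have not evaluated its coefficient or excluded an accidental zero.

\end{document}
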